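# Brownian motion of order N and a Feynman–Kac formula for higher-order heat equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a continuous, self-similar, complex-valued process with stationary increments that plays the role of Brownian motion for $\partial_tu=-(-\Delta)^mu$. Its law is a probability measure, and its imaginary part obeys a deterministic Hölder bound. The Feynman–Kac formula then holds in its classical form, as an absolutely convergent expectation, for potentials that are holomorphic in a strip and have real part bounded below. We also treat parabolic operators with analytic coefficients and the Schrödinger equation, and we determine exactly which equations $\partial_tu=\alpha\partial_x^Nu$ admit such a process.

## 1. Introduction

### 1.1 Previous results

Is there a process that does for
$$\partial_tu=-(-\Delta)^mu-Vu,\qquad m\ge2,$$
what Brownian motion does for the heat equation? Krylov [11] showed that the signed finite-dimensional distributions built from the fundamental solution have unbounded total variation. They therefore come from no finite measure on real paths. Cameron [4] proved the same for the Schrödinger equation. The main known substitutes are the following.

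* Krylov [11] and Hochberg [9] define expectations as limits of cylindrical approximations.
* Funaki [8] constructs a complex process that solves the fourth-order equation for $V=0$ and suitable entire data.
* Mądrecki–Rybaczuk [12] and Burdzy–Mądrecki [3] use a sequence of processes converging in a very weak sense. This gives a Feynman–Kac formula for linear $V$.
* Bonaccorsi and Mazzucchi [1] solve $\partial_tu=\frac{\alpha}{N!}\partial_x^Nu$ by limits of expectations over complex random walks. The walks themselves diverge. With Calcaterra [2] they reach potentials linear in $x$.
* Mazzucchi [13] treats potentials that are Fourier transforms of measures, using a linear functional in place of a measure. Platonova [14] approximates the semigroup with a potential by expectations over point fields.

For the Schrödinger equation, Doss [5] uses $\sqrt i$ times Brownian motion, which requires control of $V$ arbitrarily far from the real space. Representations of complex weights by probabilities on $\mathbb C^n$ are known in finite dimensions [15, 16], and Wosiek [17] treats Gaussian path integrals by a limiting procedure.

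For order greater than two, I know of no earlier finite measure on continuous paths that gives the Feynman–Kac formula for a class of nonlinear potentials. This paper constructs one.

### 1.2 Results

Write $|z|=\max_j|z_j|$, $z\cdot w=\sum z_jw_j$ and $D=-i\nabla$. In any dimension, let $S_r=\{z:|\operatorname{Im}z|<r\}$.

Let $P$ be a homogeneous polynomial of degree $N\ge2$ on $\mathbb R^d$, with complex coefficients. A **Brownian motion of order $N$ with symbol $P$** is a continuous $\mathbb C^d$-valued process $(Z_t)_{t\in\mathbb R}$ on a probability space, with $Z_0=0$, that has stationary increments, is self-similar of index $1/N$, and satisfies
$$\mathbb E\exp\Big(i\int\varphi\cdot dZ\Big)=\exp\Big(-\int P(\varphi(s))\,ds\Big)\tag{1}$$
for all compactly supported step functions $\varphi:\mathbb R\to\mathbb R^d$. It is **confined** if, for a deterministic constant $R_0$, almost surely
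$$|\operatorname{Im}(Z_t-Z_s)|\le R_0|t-s|^{1/N}\quad\text{for all }s,t.\tag{2}$$

**Theorem A.** Suppose that $\operatorname{Re}P>0$ on $\mathbb R^d\setminus\{0\}$ (the parabolic case), or that $P(\xi)=i\beta\,\xi\cdot\xi$ with $\beta\in\mathbb R\setminus\{0\}$ (the Schrödinger case). Then a confined Brownian motion of order $N$ with symbol $P$ exists. It satisfies
$$\|Z_t-Z_s\|_{L^p}\le Cp\,|t-s|^{1/N}\qquad(p\ge1).\tag{3}$$

Next consider
$$L=-\sum_{1\le|\gamma|\le N}a_\gamma(x)D^\gamma,\qquad P(x,\xi)=\sum_{|\gamma|=N}a_\gamma(x)\xi^\gamma .$$
Assume that the $a_\gamma$ are bounded and holomorphic on some $S_\rho$, and that $\operatorname{Re}P(x,\xi)\ge c_0|\xi|^N$ for real $x,\xi$, with $c_0>0$. Let $K_t(x,y)$ be the kernel of $e^{tL}$. Krylov's pseudo-expectation is
$$\mu_x\big[F(\omega(t_1),\dots,\omega(t_k))\big]=\int F(y_1,\dots,y_k)\prod_jK_{t_j-t_{j-1}}(y_{j-1},y_j)\,dy,$$
where $0=t_0<t_1<\dots<t_k$ and $y_0=x\in\mathbb R^d$.

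Let $\nu$ be a finite complex measure on $C([0,t];\mathbb C^d)$, carried by paths that start at $x$ and stay in a fixed strip. We say that $\nu$ **represents** $\mu_x$ if it agrees with $\mu_x$ on all functions $\exp(i\sum\xi_j\cdot\omega(t_j))$ with $\xi_j\in\mathbb R^d$.

**Theorem B.** There are constants $T,R_0,C>0$, depending only on $L$, such that the following hold for every $x\in\mathbb R^d$.

(a) On $[0,T]$, $\mu_x$ is represented by the law of a continuous process satisfying (2) and (3).

(b) For every $t>0$ and $0<r\le1$, $\mu_x$ is represented on $[0,t]$ by a complex measure $\nu$ carried by $\{\sup|\operatorname{Im}\omega|\le r,\ \omega(t)\in\mathbb R^d\}$, with
$$\|\nu\|\le\exp\big(C(1+t/r^N)\big).$$

(c) If $L=-P(D)$ with $P$ homogeneous of degree $N>2$, then every representing measure carried by $\{\sup|\operatorname{Im}\omega|\le r\}$ has $\|\nu\|\ge\frac12\exp(ct/r^N)$, where $c=c(P)>0$.

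Thus Krylov's obstruction disappears in every complex neighbourhood of the real paths, and the exponent $t/r^N$ is sharp.

**Theorem C (Feynman–Kac formula).** Let $\nu$ represent $\mu_x$ on $[0,t]$ and be carried by $\{\sup|\operatorname{Im}\omega|\le r\}$. Let $r'>r$. Let $V$ be holomorphic on $S_{r'}$ with $\operatorname{Re}V$ bounded below, and let $f$ be bounded and holomorphic on $S_{r'}$. For the measures of Theorem B(b), $f$ may instead be any bounded Borel function on $\mathbb R^d$. Then
$$\int f(\omega(t))\,e^{-\int_0^tV(\omega(s))ds}\,d\nu(\omega)=\lim_{n\to\infty}\big(e^{tL/n}e^{-tV/n}\big)^nf(x).\tag{4}$$

(a) If $V$ is bounded, (4) is the bounded mild solution of $\partial_tu=Lu-Vu$, $u(0)=f$. If $V$ is real on $\mathbb R^d$ and $f\in L^2(\mathbb R^d)$, it equals $e^{t(L-V)}f(x)$ for almost every $x$, where $L-V$ is the form sum.

(b) For every bounded holomorphic functional $\Phi$ on $\{\omega\in C([0,t];\mathbb C^d):\sup|\operatorname{Im}\omega|<r'\}$, the polygonal approximations to $\mu_x[\Phi]$ converge to $\int\Phi\,d\nu$ as the mesh tends to zero.

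(c) Let $Z$ be the process of Theorem A for $P=\frac i2\xi\cdot\xi$. Let $V,f$ be bounded and holomorphic on $S_{r'}$, where $r'>R_0\sqrt t$, with $V$ real on $\mathbb R^d$ and $f\in L^2(\mathbb R^d)$. Then for almost every $x$,
$$e^{-it(-\Delta/2+V)}f(x)=\mathbb E\Big[f(x+Z_t)\,e^{-i\int_0^tV(x+Z_s)ds}\Big].$$

For example, a single process $Z$ solves $\partial_tu=-\partial_x^4u-Vu$ by
$$u(t,x)=\mathbb E\Big[f(x+Z_t)\,e^{-\int_0^tV(x+Z_s)ds}\Big]$$
for all $t>0$ and for each of $V=\cos x,\ e^{-x^2},\ x^2,\ (x^2-1)^2$. Here $f$ may be any entire function that is bounded on strips and square integrable on $\mathbb R$.

The last theorem concerns the whole family of equations in [1], for which $P(\xi)=-\alpha(i\xi)^N/N!$.

**Theorem D.** Let $d=1$ and $P(\xi)=b\xi^N$, with $N\ge2$ and $b\in\mathbb C\setminus\{0\}$.

(a) A Brownian motion of order $N$ with symbol $P$ always exists, with $\mathbb E\exp(\varepsilon|Z_1|^{N/(N-1)})<\infty$ for some $\varepsilon>0$.

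(b) A confined one exists if and only if either $N$ is even and $\operatorname{Re}b>0$, or $N=2$ and $\operatorname{Re}b=0$.

So the limiting characteristic functions found in [1] are those of an actual continuous process.

For $N>2$ the increments of $Z$ cannot be independent, since a continuous process with independent increments is Gaussian. By (1), however, they behave as independent when tested against exponentials. No uniqueness in law or Markov property is claimed.

**Method.** We show that the pseudo-expectation preserves positivity of the real part for holomorphic functions of the Lévy midpoint coordinates of a path. The essential point is that this holds on a strip whose width does not depend on the number of coordinates. The proof is an induction over dyadic scales for pseudo-bridges with a prescribed frequency. At small frequencies we use Harnack's inequality. At large frequencies the bound is squared at each step, which absorbs all constants.

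## 2. Preliminaries

### 2.1 Fundamental solutions

Decrease $\rho$ so that, on $S_\rho$, all derivatives of the $a_\gamma$ are bounded and ellipticity holds uniformly. For $w\in S_\rho$, let $k_t(w,y)$ be the fundamental solution, evaluated at $(0,y)$, of the operator on $\mathbb R^d$ with coefficients $a_\gamma(w+\cdot)$. For real $x$ we have $k_t(x,y)=K_t(x,x+y)$.

Put $q_t(w,v)=t^{d/N}k_t(w,t^{1/N}v)$, and define $q_0$ by $\int q_0(w,v)e^{ih\cdot v}dv=e^{-P(w,h)}$. We use the following classical consequences of Levi's parametrix construction ([6, Ch. 1], [7, Ch. 9]).

* **(K1)** $k_t$ is holomorphic in $w$, $\int k_t(w,y)\,dy=1$, and $k_{s+t}(w,y)=\int k_s(w,y')k_t(w+y',y-y')\,dy'$.
* **(K2)** $|\partial_v^\gamma q_t(w,v)|\le C_\gamma\exp(-c_\gamma|v|^{N/(N-1)})$ for every $\gamma$, uniformly in $w\in S_\rho$ and $0<t\le1$.
* **(K3)** $q_t\to q_0$ uniformly in $(w,v)$ as $t\to0$.

Holomorphy holds because the terms of Levi's series are holomorphic in $w$ and the series converges uniformly. In the parabolic case of Theorem A we have $q_t=q_0$, and all three facts are elementary.

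Set $\sigma_t(w,h)=\int q_t(w,v)e^{ih\cdot v}dv$ and $\psi(h)=(1+|h|)^{-d-1}$. Uniformly on $S_\rho\times S_1$, (K2) and (K3) give
$$|\sigma_t(w,h)|\le C\psi(h)\quad(0<t\le1),\qquad \sigma_t(w,h)\to e^{-P(w,h)}\quad(t\to0).\tag{5}$$

### 2.2 Midpoint coordinates

An *$n$-polygon* on $[0,t]$ is a continuous path that is affine between the times $jt2^{-n}$. Given $\omega(0)$, it has coordinates $(v,c)$, where
$$v=\frac{\omega(t)-\omega(0)}{t^{1/N}},\qquad c_I=|I|^{-1/N}\Big(\omega\big(\tfrac{s+s'}2\big)-\frac{\omega(s)+\omega(s')}2\Big).$$
Here $I=[s,s']$ runs over the dyadic subintervals of $[0,t]$ longer than $t2^{-n}$. With $e_I$ the tent function of height one on $I$,
$$\omega(s)=\omega(0)+st^{1/N-1}v+\sum_I|I|^{1/N}c_Ie_I(s).\tag{6}$$

Suppose $\|v\|,\|c_I\|\le a$ in some real seminorm. The intervals of length $\ell$ contribute at most $2a\ell^{1/N}\min(1,2|s-s'|/\ell)$ to $\|\omega(s)-\omega(s')\|$. Summing over $\ell$ gives
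$$\|\omega(s)-\omega(s')\|\le C_Na|s-s'|^{1/N}.\tag{7}$$
We apply this to $|\operatorname{Im}\cdot|$ and to $L^p$ norms.

### 2.3 States

Let $\mathcal A$ be the algebra of finite sums $\sum p_j(z)e^{i\xi_j\cdot z}$ on $\mathbb C^m$, with polynomials $p_j$ and real $\xi_j$. The algebra in two groups of variables is the algebraic tensor product of the algebras in each group.

Fix $R>0$ and let $\mathcal A_+=\{F\in\mathcal A:\operatorname{Re}F\ge0\text{ on }S_R\}$. A linear functional $\Lambda$ on $\mathcal A$ is a **state** if $\Lambda1=1$ and $\operatorname{Re}\Lambda F\ge0$ for all $F\in\mathcal A_+$. For a linear functional $B$ and $a>0$, write
$$B\preceq a\Lambda\quad\text{if}\quad|BF|\le a|\Lambda F|\ \text{ for all }F\in\mathcal A_+.$$

**Lemma 1 (Harnack).** Let $\|\cdot\|$ be a complex norm. Let $g$ be holomorphic with $\operatorname{Re}g\ge0$ on the open $1$-neighbourhood of a segment $[p,q]$. Then
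$$|g(q)-g(p)|\le(e^{2\|q-p\|}-1)\operatorname{Re}g(p),\qquad|g(q)|\le e^{2\|q-p\|}|g(p)|.$$

*Proof.* Put $\phi(s)=g(p+s(q-p))$. Carathéodory's inequality on discs of radius $1/\|q-p\|$ gives $|\phi'|\le2\|q-p\|\operatorname{Re}\phi$ on $[0,1]$. Apply Gronwall's inequality to $\operatorname{Re}\phi$ and integrate. ∎

**Lemma 2 (products).** If $\Lambda_1,\Lambda_2$ are states, so is $\Lambda_1\otimes\Lambda_2$. If also $B_j\preceq a_j\Lambda_j$ for $j=1,2$, then
$$B_1\otimes B_2\preceq17a_1a_2\,\Lambda_1\otimes\Lambda_2.$$

*Proof.* If $F\in\mathcal A_+$, then $z\mapsto\Lambda_2F(z,\cdot)$ lies in $\mathcal A_+$. This proves the first claim.

Put $b_j=B_j1$, so that $|b_j|\le a_j$. The functional $B_j'=(B_j-b_j\Lambda_j)/(2a_j)$ annihilates constants. Applying it to $F-i\operatorname{Im}\Lambda_jF$ gives $|B_j'F|\le\operatorname{Re}\Lambda_jF$ on $\mathcal A_+$. Hence $\Lambda_j+z_jB_j'$ is a state for $|z_j|\le1$.

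For $F\in\mathcal A_+$, the polynomial
$$[(\Lambda_1+z_1B_1')\otimes(\Lambda_2+z_2B_2')]F=g_{00}+g_{10}z_1+g_{01}z_2+g_{11}z_1z_2$$
therefore has nonnegative real part on the torus. Taking Fourier coefficients of the real part gives $|g_{10}|,|g_{01}|,|g_{11}|\le2\operatorname{Re}g_{00}$. Finally,
$$(B_1\otimes B_2)F=b_1b_2g_{00}+2a_1b_2g_{10}+2b_1a_2g_{01}+4a_1a_2g_{11},$$
and this has modulus at most $17a_1a_2|g_{00}|$. ∎

**Lemma 3 (Fourier inversion as a finite measure).** There is a complex measure $\Pi$ on $\overline S_1\times\overline S_1\subset\mathbb C^m\times\mathbb C^m$ such that $\int e^{(|u|+|\zeta|)/2}d|\Pi|<\infty$ and
$$\int g(u)e^{i\zeta\cdot v}\,d\Pi(u,\zeta)=g(v)\tag{8}$$
for all $v\in\mathbb R^m$ and all holomorphic $g$ of polynomial growth on $S_2$.

*Proof.* By taking products we may assume $m=1$. For $0\le\tau\le1$, let $\Gamma_\tau$ be the surface
$$u=s-i\tau\tanh s',\qquad\zeta=s'-i\tau\tanh s,\qquad(s,s')\in\mathbb R^2.$$
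Let $\Pi$ be $(2\pi)^{-1}e^{-iu\zeta}du\wedge d\zeta$ on $\Gamma_1$. On this surface $|e^{-iu\zeta}|=e^{-s\tanh s-s'\tanh s'}$, and the Jacobian lies between $1$ and $2$. This gives the moment bound.

Insert the factor $e^{-\varepsilon(u^2+\zeta^2)}$ in (8). The resulting $2$-form is closed and has Gaussian decay, uniformly in $\tau$. Stokes' theorem moves the integral to $\Gamma_0$, where it equals
$$\int g(s)e^{-\varepsilon s^2}(4\pi\varepsilon)^{-1/2}e^{-(v-s)^2/4\varepsilon}ds.$$
This tends to $g(v)$ as $\varepsilon\to0$, and dominated convergence applies on $\Gamma_1$. ∎

Let $\Pi_\lambda$ be the image of $\Pi$ under $(u,\zeta)\mapsto(\lambda u,\zeta/\lambda)$. It satisfies (8) for holomorphic $g$ of polynomial growth on $S_{2\lambda}$.

For even $k\ge2$ and $z\in\mathbb C$ with $|\operatorname{Im}z|\le R$, we have
$$|z|^k\le2\operatorname{Re}z^k+3(2kR)^k.\tag{9}$$
This is trivial if $|z|\le2kR$. Otherwise $|\arg z^k|\le\pi/4$.

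**Lemma 4.** Every state is integration against a probability measure on $\overline S_R$ that has all moments.

*Proof.* The real functional $\ell(\operatorname{Re}F)=\operatorname{Re}\Lambda F$ is well defined and positive. By (9), every real continuous function of polynomial growth on $\overline S_R$ is majorized by some $\operatorname{Re}F$. M. Riesz's extension theorem extends $\ell$ positively to all such functions.

The restriction of $\ell$ to compactly supported functions is a measure. Let $0\le\chi_n\le1$ be increasing cutoffs equal to $1$ on $\{|z|\le n\}$. For $f\ge0$,
$$0\le\ell((1-\chi_n)f)\le n^{-1}\ell(|z|f)\to0.$$
So the measure represents all of $\ell$. Apply this to $F$ and $iF$. ∎

**Lemma 5.** Let $Y$ be a complex random variable with $|\operatorname{Im}Y|\le R$. Suppose that $\mathbb Ee^{i\xi Y}=\phi(\xi)$ for real $\xi$, where $\phi$ is entire and $|\phi|\le C_0$ on the unit disc. Then $\|Y\|_{L^p}\le Cp$ for $p\ge1$, with $C=C(R,C_0)$.

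*Proof.* For $\delta\le1/R$, the variable $Y_\delta=\sin(\delta Y)/\delta$ is bounded and $|\operatorname{Im}Y_\delta|\le2R$. The moment $\mathbb EY_\delta^k$ is $i^{-k}$ times a $k$-th central difference quotient of $\phi$, so it tends to $i^{-k}\phi^{(k)}(0)$. By (9) and Fatou's lemma, $\mathbb E|Y|^k\le2C_0k!+3(4kR)^k$ for even $k$. ∎

## 3. The main estimate

Put
$$\theta=2^{-1/N},\qquad\kappa=\frac{1-\theta}2,\qquad\Omega=\{h\in\mathbb C^d:|\operatorname{Re}h|<A,\ |\operatorname{Im}h|<1\},$$
where $A$ is chosen below.

Let $m_{t,n,w}$ be the complex measure on real $n$-polygons on $[0,t]$, starting at $y_0=0$, whose vertices have density $\prod_jk_{t/2^n}(w+y_{j-1},y_j-y_{j-1})$. For $F\in\mathcal A$ depending only on $c$, define
$$B_{t,n}(w,h)F=\int F(c)\,e^{ih\cdot v}\,dm_{t,n,w}.$$
This is holomorphic on $S_\rho\times\mathbb C^d$. By (K1), $B_{t,n}(w,h)1=\sigma_t(w,h)$ and $\sigma_t(w,0)=1$.

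For $n\ge1$, let $v_1,v_2$ be the increments over the two halves of $[0,t]$, divided by $t^{1/N}$. Let $c',c''$ be the midpoint coordinates of the two halves. Then $v=v_1+v_2$ and $c=((v_1-v_2)/2,c',c'')$. So $B_{t,n}$ is a restriction of
$$\widetilde B_{t,n}(w,h)F=\int F(v_1,v_2,c',c'')\,e^{ih\cdot v}\,dm_{t,n,w}.$$
A function of $c$ in $\mathcal A_+$ remains in $\mathcal A_+$ as a function of $(v_1,v_2,c',c'')$.

**Proposition 6.** There are $M,A,R,T>0$ with the following properties. For $0<t\le T$, the number $\rho(t)=\rho-Rt^{1/N}/(1-\theta)$ is positive, and for all $n\ge0$ and $w\in S_{\rho(t)}$:

(i) $B_{t,n}(w,h)/\sigma_t(w,h)$ is a state for $h\in\Omega$;

(ii) $B_{t,n}(w,h)\preceq M\psi(h)\,B_{t,n}(w,0)$ for $|\operatorname{Im}h|\le1-\kappa$;

(iii) $\widetilde B_{t,n}(w,0)$ is a state if $n\ge1$.

*Proof.* **Choice of constants.** Take $\Pi$ from Lemma 3 with $m=2d$, and set
$$C_1=17\cdot4^{d+1}\int e^{|u|/2}(1+|\zeta|)^{2d+2}\,d|\Pi|.$$
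On $S_\rho\times S_1$ we have $|e^{-P(w,h)}|\le Ce^{-c|h|^N}$. Using this and (5), choose $M$ so that on this set, for $t\le1$,
$$|\sigma_t(w,h)|\le M\psi(h),\qquad2|e^{-P(w,h)}|\,e^{2|h|/\kappa}\le M\psi(h).\tag{10}$$
Next choose $A\ge2$ so that
$$2C_1M(1+A/2)^{-d-1}\le1.\tag{11}$$
By (5), choose $T\le1$ and $s_0>0$ so that
$$s_0\le|\sigma_t(w,h)|\le2|e^{-P(w,h)}|\qquad(t\le T,\ w\in S_\rho,\ h\in\Omega).\tag{12}$$
By dominated convergence, the quantity
$$\epsilon(\lambda)=\int_{|\zeta|\le\kappa\lambda}\big(e^{4|u|/\lambda+2|\zeta|/(\kappa\lambda)}-1\big)d|\Pi|+18e^{(A+1)/\kappa}\int_{|\zeta|>\kappa\lambda}e^{4|u|/\lambda}d|\Pi|$$
tends to $0$ as $\lambda\to\infty$. Fix $\lambda\ge\max(8,1/\kappa)$ with $M^2\epsilon(\lambda)\le s_0/2$, and put $R=\lambda^2$. Finally, decrease $T$ so that $\rho(T)>0$.

We argue by induction on $n$. For $n=0$ the test functions are constants, so (i) is trivial and (ii) follows from (10). Assume (i) and (ii) for $n-1$. Fix $t\le T$, $w\in S_{\rho(t)}$ and $F=F(u,c',c'')\in\mathcal A_+$, where $u=(u_1,u_2)\in\mathbb C^{2d}$.

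**Step 1: a recursion.** Write $B'=B_{t/2,n-1}$. Since $\rho(t/2)=\rho(t)+Rt^{1/N}$, the point $w_u=w+t^{1/N}u_1$ lies in $S_{\rho(t/2)}$ for every $u\in S_R$. For such $u$ and for $\eta=(\eta_1,\eta_2)\in\mathbb C^{2d}$, put
$$H(u,\eta)=\big[B'(w,\theta\eta_1)\otimes B'(w_u,\theta\eta_2)\big]F(u,\cdot,\cdot),$$
$$W(u,\eta)=\sigma_{t/2}(w,\theta\eta_1)\,\sigma_{t/2}(w_u,\theta\eta_2).$$
By (i) and Lemma 2, the function $G=H/W$ is holomorphic with
$$\operatorname{Re}G\ge0\quad\text{on }S_R\times(\theta^{-1}\Omega)^2.$$
Note that $\theta^{-1}\Omega$ contains the $2\kappa$-neighbourhood of $\Omega$.

With $\mathbf h=(h,h)$, we claim that
$$\widetilde B_{t,n}(w,h)F=\int H(u,\mathbf h+\zeta)\,d\Pi_\lambda,\qquad\sigma_t(w,h)=\int W(u,\mathbf h+\zeta)\,d\Pi_\lambda.\tag{13}$$
Indeed, $H(u,\mathbf h+\zeta)$ is the integral of $g(u)e^{i(\mathbf h+\zeta)\cdot(v_1,v_2)}$ over pairs of real half-polygons. Here $g(u)$ is $F(u,c',c'')$ times the densities of $m_{t/2,n-1,w}$ and $m_{t/2,n-1,w_u}$. By (8), integration against $\Pi_\lambda$ produces $g(v_1,v_2)e^{ih\cdot v}$. This is $Fe^{ih\cdot v}$ times the density of $m_{t,n,w}$. Fubini's theorem applies by (K2) and the moment bound on $\Pi$. The second identity in (13) is the case $F=1$.

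**Step 2: a bound at all frequencies.** Let $|\operatorname{Im}h|\le1$. On the support of $\Pi_\lambda$ we have $|\operatorname{Im}u|\le R/2$ and $|\operatorname{Im}\theta(h+\zeta_j)|\le\theta+\kappa=1-\kappa$. By (ii) and Lemma 2,
$$|H(u,\mathbf h+\zeta)|\le17M^2\psi(\theta(h+\zeta_1))\,\psi(\theta(h+\zeta_2))\,|G(u,0)|.\tag{14}$$
Lemma 1 gives
$$|G(u,0)|\le e^{4|u|/R}|G(0,0)|.\tag{15}$$
Also $\psi(\theta(h+\zeta_j))\le2^{d+1}(1+|\zeta|)^{d+1}\psi(h)$. Substituting these bounds in (13) yields
$$|\widetilde B_{t,n}(w,h)F|\le C_1M^2\psi(h)^2\,|G(0,0)|.\tag{16}$$

**Step 3: positivity.** For $h\in\Omega$ we claim that
$$\Big|\frac{\widetilde B_{t,n}(w,h)F}{\sigma_t(w,h)}-G(0,\mathbf h)\Big|\le\frac12\operatorname{Re}G(0,\mathbf h).\tag{17}$$
Adding an imaginary constant to $F$ changes neither side. So we may assume that $g_0=G(0,\mathbf h)$ is real and nonnegative. By (10), $|W(u,\mathbf h+\zeta)|\le M^2$ on the support of $\Pi_\lambda$.

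If $|\zeta|\le\kappa$, apply Lemma 1 to $G$ with the norm $\max(2|u|/R,|\zeta|/\kappa)$. At the point $(u,\mathbf h+\zeta)$ it gives
$$|H-g_0W|\le M^2\big(e^{4|u|/R+2|\zeta|/\kappa}-1\big)g_0.$$

If $|\zeta|>\kappa$, use (14) and (15). Lemma 1 on the segment from $(0,\mathbf h)$ to $(0,0)$ gives $|G(0,0)|\le e^{(A+1)/\kappa}g_0$. Hence
$$|H-g_0W|\le18M^2e^{(A+1)/\kappa}e^{4|u|/R}g_0.$$

Integrating these two bounds and using (13), we get
$$|\widetilde B_{t,n}(w,h)F-g_0\sigma_t(w,h)|\le M^2\epsilon(\lambda)g_0\le\tfrac12s_0g_0.$$
With (12), this proves (17). Thus $\widetilde B_{t,n}(w,h)/\sigma_t(w,h)$ is a state, which gives (i) and (iii).

**Step 4: proof of (ii).** Let $F\in\mathcal A_+$ depend only on $c$, and let $|\operatorname{Im}h|\le1-\kappa$. Taking $h=0$ in (17) gives $|G(0,0)|\le2|B_{t,n}(w,0)F|$.

If $|h|\ge A/2$, then (16) and (11) give
$$|B_{t,n}(w,h)F|\le2C_1M^2\psi(h)^2|B_{t,n}(w,0)F|\le M\psi(h)|B_{t,n}(w,0)F|.$$

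If $|h|<A/2$, the open $\kappa$-neighbourhood of $[0,h]$ lies in $\Omega$. By (i), just proved, Lemma 1 applies to $B_{t,n}(w,\cdot)F/\sigma_t(w,\cdot)$. With (12) and (10) it gives
$$|B_{t,n}(w,h)F|\le|\sigma_t(w,h)|\,e^{2|h|/\kappa}|B_{t,n}(w,0)F|\le M\psi(h)|B_{t,n}(w,0)F|.$$
This closes the induction. ∎

## 4. Construction of the processes

### Proof of Theorem B(a)

Apply Lemma 4 to the state $\widetilde B_{T,n}(x,0)$. We obtain a random complex $n$-polygon $Z^n$, started at $x$, that agrees with $\mu_x$ on exponentials at grid times. Its coordinates satisfy $|\operatorname{Im}v|\le2R$ and $|\operatorname{Im}c_I|\le R$. So (7) gives (2), uniformly in $n$.

By (K1), the pseudo-expectation $\mu_x[e^{i\xi\cdot c_I}]$ involves at most three kernels. By (K2), it is entire in $\xi$ and bounded on $\{|\xi|\le1\}$, uniformly in $I$ and $x$. The same holds for $v$. Lemma 5, applied to each component, gives
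$$\|v\|_{L^p},\ \|c_I\|_{L^p}\le Cp.\tag{18}$$
Then (7) gives (3), uniformly in $n$.

By Kolmogorov's criterion the laws of $Z^n$ are tight in $C([0,T];\mathbb C^d)$. Any limit point satisfies (2) and (3). Exponentials are bounded and continuous on the closed set of paths that start at $x$ and obey (2). So the limit agrees with $\mu_x$ at dyadic times.

Both sides are continuous in the times. For $\mu_x$ this follows from the strong continuity of $e^{tL}$ on bounded uniformly continuous functions. Hence the limit represents $\mu_x$. ∎

### Proof of Theorem A

We first obtain a process satisfying (1)–(3) on some interval. In the parabolic case this is Theorem B(a) with $L=-P(D)$ and $x=0$.

In the Schrödinger case it suffices to treat $d=1$ and $P=i\xi^2/2$. The general case follows by scaling, complex conjugation and taking independent components. On the contour $z=s+i\tanh s$, put
$$\Lambda F=(2\pi i)^{-1/2}\int F(z)e^{iz^2/2}dz.$$
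Here $|e^{iz^2/2}|=e^{-s\tanh s}$, and Cauchy's theorem gives $\Lambda e^{i\xi z}=e^{-i\xi^2/2}$ for real $\xi$. For $F\in\mathcal A_+$ and $R\ge8$, Lemma 1 gives
$$|\Lambda F-F(0)|\le\operatorname{Re}F(0)\int(e^{4|z|/R}-1)\,|e^{iz^2/2}|\,|dz|.$$
The integral tends to $0$ as $R\to\infty$, so $\Lambda$ is a state for large $R$.

Lemma 4 now gives a random variable $Y$ with $|\operatorname{Im}Y|\le R$ and $\mathbb Ee^{i\xi Y}=e^{-i\xi^2/2}$. As in Lévy's construction, let $v$ and the $2c_I$ on $[0,1]$ be independent copies of $Y$. Parseval's identity for the Haar basis gives (1) for step functions on the grid. Lemma 5 and the preceding limit argument give a process on $[0,1]$ satisfying (1)–(3).

It remains to obtain the invariance properties. Let $\mathcal K$ be the set of laws on $C(\mathbb R;\mathbb C^d)$ with $Z_0=0$ that satisfy (1)–(3), with the constants just found. This set is convex. It is weakly closed and tight, hence weakly compact.

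Conditions (1)–(3) are invariant under the maps
$$Z\mapsto a^{-1/N}(Z_{a\,\cdot\,+s}-Z_s),\qquad a>0,\ s\in\mathbb R.$$
These maps turn our process into processes on $[-n,n]$ for every $n$. Extend them by constants and take a weak limit. This shows that $\mathcal K$ is nonempty.

The translations ($a=1$) form a commuting family of continuous affine maps of $\mathcal K$. By the Markov–Kakutani theorem, their common fixed points form a nonempty compact convex set. The dilations ($s=0$) preserve this set and commute with each other. A second application of the theorem gives a law fixed by both families. ∎

## 5. Thin strips

### Proof of Theorem B(b)

**One block.** Let $\tau\le T$ and $x\in\mathbb R^d$. Define $J(x,v)F$ by integrating $F(c)$ against the density of $m_{\tau,n,x}$ in the coordinates $(v,c)$, with $v$ fixed. Then
$$B_{\tau,n}(x,h)F=\int e^{ih\cdot v}J(x,v)F\,dv.$$
Apply Fourier inversion along $\operatorname{Im}h=y$, where $|y|=\frac12$ and $y\cdot v=-|v|/2$. Since $\psi$ is integrable, Proposition 6(ii) gives
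$$J(x,v)\preceq Ce^{-|v|/2}B_{\tau,n}(x,0).\tag{19}$$
Here and below the constants do not depend on $n$, $\tau$ or $x$.

Put $U(c)=1+\sum_I(|I|/\tau)^2|c_I|^{4N}$, and note that $\sum_I(|I|/\tau)^2\le2$. By (9), for a suitable $C'$ the polynomial
$$Q(c)=C'+2\sum_I(|I|/\tau)^2\sum_{j=1}^dc_{I,j}^{4N}$$
satisfies $U\le\operatorname{Re}Q\le|Q|\le CU$ on $\overline S_R$. The state $B_{\tau,n}(x,0)$ is given by a probability measure on $\overline S_R$. As in (18), the mean of $U$ under this measure is at most $C$.

If $F\in\mathcal A$ and $|F|\le U$ on $\overline S_R$, then $Q$ and $Q+F$ lie in $\mathcal A_+$ and are bounded by $CU$. Apply (19) to both. By homogeneity, for all $F\in\mathcal A$,
$$|J(x,v)F|\le Ce^{-|v|/2}\sup_{\overline S_R}|F|/U.\tag{20}$$

**Several blocks.** Split $[0,t]$ into $k$ blocks of equal length $\tau\le T$ with $R\tau^{1/N}/(1-\theta)\le r$. We can take $k\le C(1+t/r^N)$. Consider paths that start at $x$ and are $n$-polygons on each block, with coordinates $(v^j,c^j)_{j\le k}$. Put
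$$\mathcal Y=\{v^j\in\mathbb R^d,\ c^j\in\overline S_R\text{ for all }j\},\qquad\mathcal U=\prod_j(1+|v^j|)U(c^j).$$
For a trigonometric polynomial $F$ in these coordinates,
$$\mu_x[F]=\int\Big[\bigotimes_jJ(x_{j-1},v^j)\Big]F(v^1,\dots,v^k,\cdot)\,dv^1\cdots dv^k,$$
where $x_j=x+\tau^{1/N}(v^1+\dots+v^j)$ is real. Applying (20) one block at a time gives $|\mu_x[F]|\le C^k\sup_{\mathcal Y}|F|/\mathcal U$.

The functions $F/\mathcal U$ belong to $C_0(\mathcal Y)$. The Hahn–Banach and Riesz theorems give a complex measure $\nu_n$ on $\mathcal Y$ that agrees with $\mu_x$ on these $F$ and satisfies $\int\mathcal U\,d|\nu_n|\le C^k$.

**The limit.** Regard $\nu_n$ as a measure on paths. By (6), it is carried by the closed set
$$\{\omega(0)=x,\ \sup|\operatorname{Im}\omega|\le r,\ \omega(t)\in\mathbb R^d\}.$$
On $\{\mathcal U\le a\}$ we have $|v^j|\le a$ and $|I|^{1/N}|c^j_I|\le a(\tau|I|)^{1/(2N)}$. By (6), these paths lie in a compact set independent of $n$. Also $|\nu_n|(\mathcal U>a)\le C^k/a$.

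So the $|\nu_n|$ are bounded and tight, and a subsequence of $\nu_n$ converges weakly. As in Section 4, the limit represents $\mu_x$. Its norm is at most $C^k$. ∎

### Proof of Theorem B(c)

The kernel $q_0$ has integral $1$ and vanishing second moments. It is therefore not a probability density, and $\|q_0\|_{L^1}>1$. By duality and Fejér approximation, there is a trigonometric polynomial $g$ with
$$\sup_{\mathbb R^d}|g|<1<a:=\Big|\int gq_0\Big|\le2.$$
Choose $\varepsilon>0$ such that $|g|\le1$ on $\overline S_{2\varepsilon}$. Put $\tau=(r/\varepsilon)^N$ and $k=\lfloor t/\tau\rfloor$. The function
$$\prod_{j=1}^kg\Big(\frac{\omega(j\tau)-\omega((j-1)\tau)}{\tau^{1/N}}\Big)$$
is bounded by $1$ on $\{\sup|\operatorname{Im}\omega|\le r\}$, and its pseudo-expectation has modulus $a^k$. Hence $\|\nu\|\ge a^k\ge\frac12a^{t/\tau}$. ∎

## 6. Proof of Theorem C

Let $F$ be bounded and holomorphic on $S_{r'}\subset\mathbb C^{dk}$, and put $F_\varepsilon(z)=F(z)e^{-\varepsilon z\cdot z}$. Fix $r''\in(r,r')$. Shifting contours gives $|\widehat F_\varepsilon(\xi)|\le C_\varepsilon e^{-r''\sum|\xi_j|}$. So on $\overline S_r$, the function $F_\varepsilon$ is an absolutely and uniformly convergent superposition of exponentials. Using Fubini's theorem and then letting $\varepsilon\to0$, we obtain
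$$\int F(\omega(t_1),\dots,\omega(t_k))\,d\nu=\mu_x[F(\omega(t_1),\dots,\omega(t_k))].\tag{21}$$
If $\omega(t)$ is real $\nu$-almost everywhere, we may insert a bounded Borel factor $f(\omega(t))$ in (21). Indeed, as functionals of $f$, both sides are finite measures on $\mathbb R^d$ with the same Fourier transform.

In particular,
$$\big(e^{tL/n}e^{-tV/n}\big)^nf(x)=\int f(\omega(t))\exp\Big(-\frac tn\sum_{j=1}^nV(\omega(jt/n))\Big)d\nu.$$
The integrands are uniformly bounded and the paths are continuous. Dominated convergence proves (4).

(a) For bounded $V$, expand the exponential on the left of (4) and use (21). The result is
$$\sum_{k\ge0}(-1)^k\int_{0<s_1<\dots<s_k<t}\big(e^{s_1L}Ve^{(s_2-s_1)L}\cdots Ve^{(t-s_k)L}f\big)(x)\,ds,$$
which is the Dyson series of the mild solution.

For the second assertion we use the Kato–Simon product theorem [10, Addendum]. It states that the Trotter products of two m-sectorial operators, whose form domains have dense intersection, converge strongly to the semigroup of the form sum. After adding constants, it applies to $V$ and, by Gårding's inequality, to $-L$. Both form domains contain $C_c^\infty(\mathbb R^d)$.

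(b) Let $\omega^{\mathcal T}$ be the polygonal interpolation of $\omega$ along a partition $\mathcal T$. By (21), $\mu_x[\Phi(\omega^{\mathcal T})]=\int\Phi(\omega^{\mathcal T})\,d\nu$. Apply dominated convergence.

(c) Put $\mathsf U=e^{it\Delta/(2n)}$, $g_j=e^{-itV/n}$ for $j<n$, and $g_n=e^{-itV/n}f$. If each $g_j$ is multiplied by $e^{-\varepsilon z\cdot z}$, then (1) and the superposition argument above give
$$\mathbb E\prod_{j=1}^ng_j(x+Z_{jt/n})=(\mathsf Ug_1\mathsf Ug_2\cdots\mathsf Ug_n)(x).$$
As $\varepsilon\to0$, the left side converges pointwise and the right side converges in $L^2$. So the identity holds almost everywhere without the Gaussian factors. Let $n\to\infty$, using dominated convergence on the left and Trotter's formula on the right. ∎

**Remark.** The same measure $\nu$ determines the solution for all bounded continuous $V$ and $f$. Convolve them with a Gaussian, apply (4), and let the variance tend to zero. The Dyson series converges to that of $(V,f)$ by dominated convergence.

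## 7. Proof of Theorem D

### Part (a)

**Building blocks.** Let $X$ be a standard exponential variable. For $k\ge2$, put $Y_k=4X^{1-1/k}e^{i\Theta}$, where $\Theta$ is independent of $X$ with density
$$\frac1{2\pi}\Big(1+2\sum_{j\ge1}a_j\cos jk\Theta\Big),\qquad a_j=\binom{jk}{j}4^{-jk}\le4^{-j}.$$
This way of prescribing complex moments follows Weingarten [16]. We have $\mathbb EY_k^{jk}=(jk)!/j!$, and all other moments vanish. Hence $\mathbb Ee^{wY_k}=e^{w^k}$ for $w\in\mathbb C$.

Next let $\Theta'$ be a uniform angle independent of $X$, and put
$$z=-iX^{1-1/N}e^{-i\Theta'},\qquad\zeta=X^{1/N}e^{i\Theta'}.$$
Then $\mathbb Ez^j\zeta^l=\delta_{jl}(-i)^jj!$. Expanding in power series gives
$$\mathbb E\big[e^{i\xi z}g(\zeta)\big]=g(\xi)\tag{22}$$
for every entire $g$ of order less than $N$. The series is dominated by $C\exp(CX^{1-\delta})$ for some $\delta>0$.

**The exponent in midpoint coordinates.** Let $\varphi$ be a step function on the grid of mesh $2^{-n}$ in $[0,1]$. Write $\varphi_I$ for its mean on $I$, and $I^+,I^-$ for the left and right halves of $I$. Put
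$$\xi_*=\varphi_{[0,1]},\qquad\xi_I=\tfrac12|I|^{1/N}(\varphi_{I^+}-\varphi_{I^-}),\qquad\eta_I=|I|^{1/N}\varphi_I.$$
Then
$$\eta_{[0,1]}=\xi_*,\qquad\eta_{I^\pm}=\theta(\eta_I\pm\xi_I).\tag{23}$$
For an $n$-polygon $\omega$, formula (6) and a telescoping sum give
$$\int\varphi\,d\omega=\xi_*v+\sum_I2\xi_Ic_I,\qquad\int_0^1P(\varphi)=P(\xi_*)+\sum_IP_2(\eta_I,\xi_I),$$
where
$$P_2(\eta,\xi)=\frac{P(\eta+\xi)+P(\eta-\xi)}2-P(\eta)=b\sum_{\substack{2\le k\le N\\k\text{ even}}}\binom Nk\eta^{N-k}\xi^k.$$

**The random polygon.** Take mutually independent copies $(z_*,\zeta_*)$, $(z_I,\zeta_I)$, $Y_{N,*}$ and $Y_{k,I}$ of the building blocks. Define $\tilde\eta_I$ by (23) with the $\zeta$'s in place of the $\xi$'s. Using any measurable choice of roots, let $Z^n$ start at $0$ and have coordinates
$$v=z_*-i(-b)^{1/N}Y_{N,*},\qquad2c_I=z_I-i\sum_{\substack{2\le k\le N\\k\text{ even}}}\Big(-b\binom Nk\tilde\eta_I^{N-k}\Big)^{1/k}Y_{k,I}.$$
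Since $\theta<1$, we have $\|\tilde\eta_I\|_{L^p}\le Cp^{1/N}$. Since $\frac{N-k}{kN}+1-\frac1k=1-\frac1N$, it follows that $\|v\|_{L^p},\|c_I\|_{L^p}\le Cp^{1-1/N}$. By (7),
$$\|Z^n_t-Z^n_s\|_{L^p}\le Cp^{1-1/N}|t-s|^{1/N}.\tag{24}$$
In particular, all exponential moments are finite.

Integrating out the $Y$'s gives
$$\mathbb Ee^{i\int\varphi\,dZ^n}=\mathbb E\Big[e^{i\xi_*z_*+i\sum\xi_Iz_I}\exp\Big(-P(\xi_*)-\sum_IP_2(\tilde\eta_I,\xi_I)\Big)\Big].$$
The last exponential is entire in the $\zeta$'s, of order at most $N-2$. By (22), integrating each pair replaces its $\zeta$ by the corresponding $\xi$. This turns $\tilde\eta_I$ into $\eta_I$ and proves (1) on the grid.

The bound (24) gives tightness, uniform integrability of all exponentials, and the stated tail estimate. The limit and fixed-point arguments of Section 4 now apply, with (24) in place of (2) and (3). ∎

### Part (b)

Sufficiency is Theorem A. Conversely, suppose only that $|\operatorname{Im}Z_1|\le R_0$. By Lemma 5, $\mathbb Ee^{2\varepsilon|Z_1|}<\infty$ for some $\varepsilon>0$. By analytic continuation, for real $\xi,y$ with $|y|\le\varepsilon$,
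$$\big|e^{-b(\xi+iy)^N}\big|=\big|\mathbb Ee^{i(\xi+iy)Z_1}\big|\le Ce^{R_0|\xi|}.\tag{25}$$
Taking $y=0$ shows that $\operatorname{Re}b\ge0$ if $N$ is even, and that $\operatorname{Re}b=0$ if $N$ is odd.

If $b=i\beta$ with $\beta\ne0$ real, the logarithm of the left side of (25) is $N\beta y\,\xi^{N-1}+O(\xi^{N-2})$ as $\xi\to+\infty$. Choosing $\beta y>0$ contradicts (25) unless $N=2$. ∎
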